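\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\val}{{\rm val}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}

\title[The congruence ideal of the $\Lambda$-adic Siegel Eisenstein series]
{The congruence ideal of the $\Lambda$-adic Siegel Eisenstein series for symplectic groups and its relation to cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

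\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$ and an arbitrary genus $n$, we study the ideal which measures the congruences of Hecke eigenvalues between the $\Lambda$-adic Siegel Eisenstein series and all other semi-ordinary Siegel modular forms. Away from $p$ and finitely many explicit weights, we prove that it divides the constant term of the series times a factor coming from the plus part of the cyclotomic Iwasawa module. For odd $n$ it is divisible by the constant term, and we prove a slightly weaker statement for even $n$. Under Greenberg's conjecture, and so for all $p<2^{31}$, the extra factor is trivial. Under Vandiver's conjecture and generic conditions on $p$ and the weight, we obtain an equality of ideals of $\Lambda$. This extends to $\Sp(2n)_{/\Q}$ the determination of the Eisenstein ideal of ${\rm GL}(2)_{/\Q}$ by Mazur--Wiles and Ohta.
\end{abstract}

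\section{Introduction}

For an even integer $k\ge 4$, the Eisenstein series of weight $k$ for ${\rm SL}(2,\Z)$ is
\[
E_k^{(1)}={\zeta(1-k)\over 2}+\sum_{m=1}^{\infty}\sigma_{k-1}(m)\,q^m .
\]
A prime dividing the numerator of the constant term produces a congruence with a cusp form. The first instance is Ramanujan's congruence $E_{12}^{(1)}\equiv\Delta \pmod{691}$.

Fix an odd prime $p$ and an even integer $a$ with $0\le a<p-1$. Let $\Lambda=\Z_p[[X]]$, and let $\kappa:\Z_p^\times\to\Lambda^\times$ be the character which becomes $x\mapsto x^k$ at $X=(1+p)^k-1$ whenever $k\equiv a\pmod{p-1}$. The ordinary $p$-stabilizations of these $E_k^{(1)}$ are interpolated by
\[
\mathcal{E}^{(1)}={\zeta_p(\kappa)\over 2}+\sum_{m=1}^{\infty}\Bigl(\sum_{d\mid m,\ p\nmid d}\kappa(d)\,d^{-1}\Bigr)q^m ,
\]
where $\zeta_p$ is the Kubota--Leopoldt zeta function (cf.\ \cite{Hid93}). The congruences between this family and the cusp forms are known exactly.

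\begin{fact}[cf.\ \cite{MW84,Wil90,Oht03}]\label{fact}
In Hida's ordinary Hecke algebra of tame level one, consider the operators which annihilate all $\Lambda$-adic cusp forms. Their eigenvalues on $\mathcal{E}^{(1)}$ form the ideal of $\Lambda$ generated by the numerator of $\zeta_p(\kappa)$.
\end{fact}

This statement has two halves: every zero of the constant term gives a congruence, and there are no other congruences. The second half can be read off from the duality between modular forms and Hecke operators. In higher genus there is no such duality. A congruence of Hecke eigenvalues need not then be visible in Fourier expansions.

\medskip
In this article we prove an analogue of Fact \ref{fact} for $\Sp(2n)_{/\Q}$ with $n$ arbitrary. Kawamura \cite{Kaw23} has constructed the semi-ordinary $\Lambda$-adic Siegel Eisenstein series $\mathcal{E}^{(n)}$ and computed its Fourier expansion. In tame level one, its constant term is a power of $2$ times
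\[
\mathcal{Z}_n:=\zeta_p(\kappa)\prod_{i=1}^{[n/2]}\zeta_p(\kappa^2\chi^{-2i}),
\]
where $\chi$ is the cyclotomic character. In \S2 we define the ideal $\eta_n\subset\Lambda$ of congruences between $\mathcal{E}^{(n)}$ and all other semi-ordinary eigenforms, cuspidal or not. After inverting $p$ and an explicit polynomial $\mathcal{D}$, we prove that
\[
\eta_n \ \text{ divides }\ \mathcal{Z}_n\mathcal{P}_n \ \text{ for all } n,
\qquad\quad
\mathcal{Z}_n \ \text{ divides }\ \eta_n \ \text{ for odd } n .
\]
Here $\mathcal{P}_n$ is a product of characteristic power series of the plus part of the cyclotomic Iwasawa module. Greenberg's conjecture, which holds for all $p<2^{31}$, gives $\mathcal{P}_n=1$. In that case $\eta_n$ and $\mathcal{Z}_n$ have the same zeros in every genus, and $\eta_n=(\mathcal{Z}_n)$ in odd genus. In even genus the equality needs a coprimality condition. For generic $(p,a)$ satisfying Vandiver's conjecture, the equality holds in $\Lambda$ itself. Under the same conditions, when only the first factor $\zeta_p(\kappa)$ is involved, every congruent form is a Klingen lift of an elliptic modular form (cf.\ Theorem \ref{main} below).

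The passage from Bernoulli numbers to congruences is familiar in higher genus. See B\"ocherer \cite{Boe84} for the denominators of Siegel Eisenstein series, and Kikuta--Nagaoka \cite{KN13} for congruences in genus two. Our main point is the converse, proved in \S5. It rests on Ribet's method \cite{Rib76}. In higher rank that method is usually used to bound Selmer groups from below, as in Urban \cite{Urb01} and Bella\"iche--Chenevier \cite{BC09}; see also Mundy \cite{Mun26} for classical groups. Here the Selmer groups are known by Mazur--Wiles, and we use them to bound congruences. There are two difficulties. The Galois representation of $\mathcal{E}^{(n)}$ has $2n+1$ constituents, and a semi-ordinary family is in general not triangular at $p$. We handle the first with the generalized matrix algebras of \cite{BC09} and one large determinant. The device of making a determinant vanish by exhibiting a vector in its kernel on each component is taken from Dasgupta--Kakde--Ventullo \cite{DKV18}. We handle the second in \S3, by showing that the non-triangular block, suitably twisted, stays crystalline along the family. The relevance of Greenberg's conjecture to Eisenstein Hecke algebras is already known for ${\rm GL}(2)$ (cf.\ \cite{WW18}).

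\begin{notation}
We fix an isomorphism $\mathbb{C}\simeq\mathbb{C}_p$. The letter $l$ denotes a prime, and $B_j$ a Bernoulli number. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\infty$, and $G_p$ a decomposition group at $p$. Characters of $\Z_p^\times$ are regarded as characters of $G$ through $\chi:G\to\Z_p^\times$. The Hodge--Tate weight of $\chi$ is $+1$. We fix an element $\tau$ of the inertia subgroup of $G_p$ such that $\chi(\tau)$ generates $\Z_p^\times$ topologically. Put $G_\infty=\ker\chi$, so that $G=G_\infty G_p$.

Let $X_\infty$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $\Q(\mu_{p^\infty})$. It is finitely generated over $\Z_p$ by \cite{FW79}. Put
\[
f(Y):=\det(Y-\tau\mid X_\infty\otimes\Q_p)=f^+(Y)\,f^-(Y),
\]
where the factors correspond to the eigenspaces of complex conjugation. Greenberg's conjecture \cite{Gre76} for $p$ asserts that $f^+=1$. Vandiver's conjecture, verified for $p<2^{31}$ in \cite{HHO17}, implies that $X_\infty^+=0$ and that $X_\infty$ is torsion-free.

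For an even character $\vartheta:\Z_p^\times\to\Lambda^\times$ of infinite order, $\zeta_p(\vartheta)$ is the value at $\vartheta$ of the Kubota--Leopoldt pseudo-measure. It is normalized by $\zeta_p(\chi^k)=(1-p^{k-1})\zeta(1-k)$ for even $k>0$. We write $L_p(\vartheta,\fd)$ for its analogue attached to the quadratic character of discriminant $\fd$. The theorems of Mazur--Wiles \cite{MW84} and Soul\'e \cite{Sou79} state respectively that
\begin{equation}\label{MW}
f\bigl(\chi\vartheta^{-1}(\tau)\bigr)\in(\vartheta(\tau)-1)\,\zeta_p(\vartheta)\cdot\Lambda^\times,
\qquad
f\bigl(\chi^{-m}(\tau)\bigr)\ne0\quad(m\ge1).
\end{equation}
If $\vartheta$ is even, then $f^-(\vartheta(\tau))$ is a unit. We put
\[
\mathcal{P}_n:=\prod_{i=1}^{[(n+1)/2]}f^+\bigl(\kappa^{-2}\chi^{2i}(\tau)\bigr),
\qquad
\mathcal{D}:=\prod_{j=0}^{2n}\bigl(\kappa^2\chi^{-j}(\tau)-1\bigr).
\]
Note that $\mathcal{D}\in\Lambda^\times$ if and only if $a\not\equiv0,1,\dots,n\pmod{(p-1)/2}$, and that this forces $p>2n+1$. Finally, put
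\[
\theta_i:=\kappa\chi^{-i},\qquad
\mathcal{C}^+:=\{\theta_1,\dots,\theta_n\},\qquad
\mathcal{C}:=\{\mathbf{1},\theta_1^{\pm1},\dots,\theta_n^{\pm1}\}.
\]
Let $\mathcal{K}$ be the set of integers $k>2n+1$ with $k\equiv a\pmod{p-1}$. The value of a function $g$ of $X$ at $(1+p)^k-1$ is written $g(k)$.
\end{notation}

\section{Siegel Eisenstein series and the semi-ordinary Hecke algebra}

In this section we collect the properties of $\mathcal{E}^{(n)}$ that we need, and define its congruence ideal. For the Hecke theory we refer to \cite{AZ95}.

For $k\in\mathcal{K}$, let $\mathscr{M}_k$ be the space of Siegel modular forms of weight $k$ for $\Sp(2n,\Z)$, and $\mathscr{M}_k(\Z_p)$ the lattice of forms with Fourier coefficients in $\Z_p$. Let $E_k^{(n)}=\sum_T A_k(T)\,{\bf q}^T$ be the Siegel Eisenstein series and $\mathcal{E}^{(n)}=\sum_T\mathcal{A}(T)\,{\bf q}^T$ the $\Lambda$-adic series, both normalized as in \cite{Kaw23}. The $\mathcal{A}(T)$ lie in the field of fractions of $\Lambda$.

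\begin{lem}\label{coef}
\begin{enumerate}
\item[{\rm (I)}] We have $\mathcal{A}(0)=2^{-[(n+1)/2]}\mathcal{Z}_n$. If $k,k_r\in\mathcal{K}$, and $k_r$ tends to $k$ in $\Z_p$ and to $\infty$ in $\mathbb{R}$, then $A_{k_r}(T)\to\mathcal{A}(T)(k)$.
\item[{\rm (II)}] If $n$ is odd, then $\mathcal{A}(T)=1$ for some $T$.
\item[{\rm (III)}] If $n$ is even, then $\zeta_p(\kappa^2\chi^{-n})$ occurs among the $\mathcal{A}(T)$. So does $L_p(\kappa\chi^{-n/2},\fd)$, for each fundamental discriminant $\fd$ with $(-1)^{n/2}\fd>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the explicit formulas in \cite[Lemma 2.1 and (14)]{Kaw23}. Assertion (I) follows from them, since the factors at $p$ in $A_{k_r}(T)$ tend to $1$.

Let $m$ be odd, and let $H$ denote the hyperbolic plane. There is a positive definite quadratic space of dimension $m$ over $\Q$ which is isometric to $H^{(m-1)/2}\perp\langle(-1)^{(m-1)/2}\rangle$ at all $l\ne p$. This is clear for $m=1$, and for $m\ge3$ we choose the Hasse invariant at $p$ so that the product formula holds. Take an integral lattice in it which is isometric to the standard one at every $l\neq p$. Its matrix $T'$ has $2^{m-1}\det T'$ equal to a power of $p$, so all the Siegel series polynomials of $T'$ at $l\ne p$ equal $1$. Taking $m=n$ gives (II), and taking $m=n-1$ gives the first part of (III).

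For the second part of (III), use the norm form $N_\fd$ of discriminant $\fd$ if $n=2$. If $n\ge4$, argue as above with $H^{n/2-1}\perp N_\fd$.
\end{proof}

Let $F\in\mathscr{M}_k$ be a Hecke eigenform, with Satake parameters $\alpha_0,\dots,\alpha_n$ at $l$. Thus $\alpha_0^2\alpha_1\cdots\alpha_n=l^{\,nk-n(n+1)/2}$, and the eigenvalue of $T(l)$ is $\alpha_0\prod_{i=1}^n(1+\alpha_i)$. Put
\[
Q_l(F;Y):=(Y-1)\prod_{i=1}^n(Y-\alpha_i)(Y-\alpha_i^{-1}).
\]
The coefficients of $Q_l(F;Y)$ are the eigenvalues of elements of the spherical Hecke algebra of $\Sp(2n,\Q_l)$ over $\Z[1/l]$ which do not depend on $k$. Let $\mathcal{H}$ be the $\Lambda$-algebra generated by these elements for all $l\ne p$. It acts on $\mathscr{M}_k(\Z_p)$, with $\Lambda$ acting through $g\mapsto g(k)$. In the formulas for this action on Fourier coefficients, the weight enters only through $l^{\pm k}$. Replacing $l^k$ by $\kappa(l)$, we let $\mathcal{H}$ act on ${\rm GL}(n,\Z)$-invariant expansions with coefficients in $\Lambda$.

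Let $U_p$ be the operator $\sum A(T){\bf q}^T\mapsto\sum A(pT){\bf q}^T$. On $\mathscr{M}_k(\Z_p)$ we have
\begin{equation}\label{TU}
T(p)\equiv U_p\pmod{p^{k-n}} .
\end{equation}
We call $F$ \emph{semi-ordinary} if its $T(p)$-eigenvalue is a $p$-adic unit. This is the level one form of the condition used in \cite{Kaw23}.

Since $k>2n$, the space $\mathscr{M}_k$ is spanned by Klingen lifts of cusp forms of genus $r=0,\dots,n$. For the lift of a cuspidal eigenform of genus $r$, the roots of $Q_l$ are the $2r+1$ roots for the cusp form together with $l^{\pm(k-i)}$ for $r<i\le n$. By unitarity, the former have absolute value at most $l^{\,r}$. Hence every eigenform $F$ is a Klingen lift from a well-defined genus $r(F)$, and $r(F)=0$ only for multiples of $E_k^{(n)}$. The same bound gives:

\begin{lem}\label{roots}
If $1\le s\le r(F)$, then $l^{\,k-s}$ is not a root of $Q_l(F;Y)$. If $r(F)\ge1$, then no product of $n$ of the $2n+1$ roots equals $l^{\,nk-n(n+1)/2}$.\qed
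\end{lem}

For $0\le s\le n$, let $\T_s$ be the closure of the image of $\mathcal{H}$ in $\prod_F\mathcal{O}_F$. Here $F$ runs over the semi-ordinary eigenforms with weight in $\mathcal{K}$ and $r(F)\ge s$, one for each weight and system of eigenvalues, and $\mathcal{O}_F$ is the $\Z_p$-algebra generated by the eigenvalues of $F$. The rings $\T_s$ are profinite, reduced and $p$-torsion-free, and are quotients of $\T_0$. The Eisenstein series are semi-ordinary. They define a homomorphism $\lambda:\T_0\to\Lambda$ which sends $Q_l$ to $\prod_{c\in\mathcal{C}}(Y-c(l))$. Put
\[
\eta_{n,s}:=\lambda\bigl(\ker(\T_0\to\T_s)\bigr),\qquad \eta_n:=\eta_{n,1}.
\]
We call $\eta_n$ the \emph{congruence ideal} of $\mathcal{E}^{(n)}$. If $I\subset\T_s$ is the Eisenstein ideal, that is, the image of $\ker\lambda$, then
\[
\T_s/I\simeq\Lambda/\eta_{n,s}.
\]

\section{Galois representations of semi-ordinary families}

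In this section we describe the behaviour at $p$ of the Galois representations over $\T_s$.

We use the following consequence of Arthur's classification \cite{Art13} and the construction of Galois representations for ${\rm GL}(m)$ (cf.\ \cite[\S8.2]{CL19} and \cite[\S2]{KS23}). For each eigenform $F\in\mathscr{M}_k$ there is a continuous semisimple representation $V_F$ of $G$, of dimension $2n+1$, on which ${\rm Frob}_l$ has characteristic polynomial $Q_l(F;Y)$ for $l\ne p$. It is crystalline at $p$, with Hodge--Tate weights $0,\pm(k-1),\dots,\pm(k-n)$, and the crystalline Frobenius has characteristic polynomial $Q_p(F;Y)$. The references treat cusp forms; for a Klingen lift one adds the characters $\chi^{\pm(k-i)}$ with $r(F)<i\le n$.

\begin{lem}\label{sub}
If $F$ is semi-ordinary, then $V_F$ has a $G_p$-stable subspace $W_F$ of dimension $n$ with Hodge--Tate weights $k-1,\dots,k-n$.
\end{lem}

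\begin{proof}
Normalize the Satake parameters at $p$ so that $\val(\alpha_i)\ge0$ for $i\ge1$. Since $\alpha_0\prod(1+\alpha_i)$ is a unit, we have $\val(\alpha_0)\le0$. Hence $\sum_{i\geq 1}\val(\alpha_i)\ge\sum_{i=1}^n(k-i)$. The Newton polygon of $D_{\rm cris}(V_F)$ lies above the Hodge polygon, so equality holds and the two polygons meet at abscissa $n$. This point is a vertex of the Hodge polygon, hence also of the Newton polygon. The part of $D_{\rm cris}(V_F)$ with the $n$ smallest slopes is therefore weakly admissible, with the $n$ smallest jumps of the filtration. It corresponds to the required subspace.
\end{proof}

This already settles the case of a regular prime.

\begin{prop}\label{regular}
Suppose that $p$ is regular. A semi-ordinary eigenform $F\in\mathscr{M}_k$ whose $\mathcal{H}$-eigenvalues are congruent to those of $E_k^{(n)}$ is a multiple of $E_k^{(n)}$. In particular, $\eta_n=\Lambda$.
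\end{prop}

\begin{proof}
The representation $V_F$ factors through ${\rm Gal}(\Omega/\Q)$, where $\Omega$ is the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$. If the inertia group at $p$ were a proper subgroup of ${\rm Gal}(\Omega/\Q(\mu_p))$, it would lie in a normal subgroup of index $p$. Then $\Q(\mu_p)$ would have an unramified cyclic extension of degree $p$, contrary to regularity. Hence $G_p$ surjects onto ${\rm Gal}(\Omega/\Q)$, and $W_F$ is $G$-stable. Its determinant is a crystalline character of $G$, so it equals $\chi^{nk-n(n+1)/2}$. Lemma \ref{roots} gives $r(F)=0$.
\end{proof}

Now let $s\ge1$, and suppose that $\eta_{n,s}\ne\Lambda$. Let $R$ be the local factor of $\T_s$ at the maximal ideal containing $I$, and write $I$ also for its image in $R$. By Chebotarev's theorem, the $V_F$ give a continuous $R$-valued determinant of $G$ in the sense of \cite{Che14}. Modulo $I$ it is that of $\bigoplus_{c\in\mathcal{C}}c$. Its values generate $R$ topologically over $\Lambda$, so $R$ is a complete noetherian local ring by \cite[\S3]{Che14}. The points of ${\rm Spec}\,R$ given by eigenforms will be called classical. They are dense by construction.

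We call a finite $\Z_p[G_p]$-module \emph{torsion crystalline} if it is a subquotient of a lattice in a crystalline representation with Hodge--Tate weights in $[-n,-1]$.

\begin{prop}\label{family}
There exist a finite extension $\mathcal{O}\supset R$ which is a product of normal domains, a finite torsion-free $\mathcal{O}$-module $\mathcal{L}$ of rank $2n+1$ with a continuous action of $G$ affording the above determinant, and a $G_p$-stable submodule $\mathcal{W}\subset\mathcal{L}$ of rank $n$, with the following properties.
\begin{enumerate}
\item[{\rm (I)}] Every finite quotient of the $R[G_p]$-module $\mathcal{W}\otimes\kappa^{-1}$ is torsion crystalline.
\item[{\rm (II)}] Let $K$ be a field containing one of the factors of $\mathcal{O}$. If $G$ stabilizes a line in $\mathcal{L}\otimes_{\mathcal{O}}K$, then it acts on this line by a character in $\mathcal{C}\smallsetminus\{\theta_s\}$.
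\end{enumerate}
\end{prop}

\begin{proof}
We treat one minimal prime $P$ of $R$ at a time, and take the product at the end. By \cite{Tay91}, there is a semisimple representation with the given trace over a finite extension $K_P$ of the fraction field of $R/P$. We may assume that its constituents are absolutely irreducible. Let $\mathcal{O}$ be the normalization of $R/P$ in $K_P$, which is finite over $R$.

The trace form is nondegenerate on the semisimple $K_P$-algebra generated by $G$. So for suitable $g_1,\dots,g_N\in G$, the map $y\mapsto(\tr(yg_i))_i$ embeds the $\mathcal{O}$-algebra generated by $G$ into $\mathcal{O}^N$. It follows that stable lattices exist, and that $G$ acts continuously on them. Let $\mathcal{L}$ be a direct sum of such lattices in the irreducible constituents. Let $U\subset{\rm Spec}\,\mathcal{O}[1/p]$ be a dense open set over which these lattices are free with absolutely irreducible fibres. At a point $x\in U$ above a classical point $F$, the fibre $\mathcal{L}_x$ is semisimple, and so is isomorphic to $V_F$.

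Let $Z$ be the closed subscheme of the Grassmannian of $\mathcal{L}|_U$ which parametrizes $G_p$-stable subspaces of rank $n$. For classical $x$, the point $(x,W_F)$ is isolated in its fibre. Indeed, the tangent space ${\rm Hom}_{G_p}(W_F,V_F/W_F)$ vanishes, because the Hodge--Tate weights are disjoint. Hence some irreducible component $Z'$ of the quasi-finite locus of $Z\to U$ contains a set of such points with dense image in $U$. This set is dense in $Z'$, since $Z'$ is generically finite over $U$. We replace $K_P$ by the function field of $Z'$, and change $\mathcal{O}$, $\mathcal{L}$ and $U$ accordingly. The tautological subspace then gives a saturated $G_p$-stable submodule $\mathcal{W}\subset\mathcal{L}$. Its fibre is $W_F$ at each point of a dense set $\Sigma$ of classical points.

For $x\in\Sigma$ of weight $k$, the module $\mathcal{W}\otimes\kappa^{-1}$ maps to $W_F\otimes\chi^{-k}$, which is crystalline with weights in $[-n,-1]$. The kernels of these maps are closed. Their intersection is zero, because $\mathcal{W}$ is torsion-free and $\Sigma$ is dense. By compactness, each open submodule of $\mathcal{W}$ contains a finite intersection of them. This proves (I).

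In the situation of (II), one of the constituents of $\mathcal{L}$ is the given character $\psi:G\to\mathcal{O}^\times$. At a classical point $x\in U$, the character $\psi_x$ is crystalline. So it is a power of $\chi$, with exponent $0$ or $\pm(k-i)$. This exponent is not $k-s$, by Lemma \ref{roots}. By density we obtain $\prod_{c\ne\theta_s}(\psi(\tau)-c(\tau))=0$. Every continuous character of $G$ factors through $\Z_p^\times$, and so is determined by its value at $\tau$. This proves (II).
\end{proof}

\section{Congruences arising from the constant term}

In this section we show that zeros of the constant term produce congruences. The argument follows the one in genus one. We first need a $\Lambda$-adic form whose constant term has no zeros.

\begin{lem}\label{unit}
There are a positive integer $h$ and an expansion $\mathcal{G}=\sum_T\mathcal{G}(T)\,{\bf q}^T$ over $\Lambda$, with $\mathcal{G}(0)=h$, having the following property. For each $k\in\mathcal{K}$ and $r\ge1$, there are $k_r\in\mathcal{K}$ and $G_r\in\mathscr{M}_{k_r}(\Z_p)$ such that
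\[
k_r\equiv k\pmod{p^r},\qquad k_r\ge r+n,\qquad G_r\equiv\mathcal{G}(k)\pmod{p^r}.
\]
If $p>2n+1$, we may take $h$ prime to $p$.
\end{lem}

\begin{proof}
Choose a prime $N\geq 3$ different from $p$, and put $h=\#\Sp(2n,\Z/N\Z)$. If $p>2n+1$, we take $N$ to be a primitive root modulo $p$, so that $p\nmid h$.

Let $\pi:\mathcal{S}^{\rm tor}\to\mathcal{S}^*$ be the map from a toroidal to the minimal compactification of the Siegel variety of full level $N$ over $\Z_p[\mu_N]$. The Hodge line bundle $\underline{\omega}$ is ample on $\mathcal{S}^*$ (cf.\ \cite[Chapter V]{FC90}). Hence the formal ordinary locus $\mathcal{Y}\subset\mathcal{S}^*$, where the Hasse invariant is invertible, is affine. Over $\pi^{-1}(\mathcal{Y})$, take the determinant of the character group of the multiplicative part of the $p$-divisible group. This is an \'etale $\Z_p$-sheaf $\mathbb{L}$ of rank one, with $\mathbb{L}\otimes\mathcal{O}\simeq\underline{\omega}$. On a geometric fibre of $\pi$, the abelian part is constant and the toric part is split, so $\mathbb{L}$ is trivial there. As $\pi$ is proper with connected fibres, $\mathbb{L}$ descends to $\mathcal{Y}$.

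Pushing $\mathbb{L}$ out along $\kappa$ gives a line bundle on the affine formal scheme $\mathcal{Y}\times{\rm Spf}\,\Lambda$, which specializes to $\underline{\omega}^k$ at $k$. It is canonically trivial at each zero-dimensional cusp, because $\kappa(-1)=1$. Choose a section $g$ with value $1$ at all these cusps. Let $\mathcal{G}$ be the Fourier expansion of the sum of the translates of $g$ under $\Sp(2n,\Z/N\Z)$. Its constant term is $h$.

By ampleness, some power of the Hasse invariant lifts to a form $H$ on $\mathcal{S}^*$. For large $m$, the section $g(k)H^{p^rm}$ extends to $\mathcal{S}^*$ modulo $p^r$, and lifts to characteristic zero. Let $G_r$ be the sum of the translates of such a lift. It has the required properties, since $H\equiv1\pmod p$ at every cusp. Finally, we apply to all Fourier coefficients a $\Z_p$-linear map $\Z_p[\mu_N]\to\Z_p$ which fixes $1$.
\end{proof}

\begin{thm}\label{lower}
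With $h$ as above, we have $h\,\mathcal{A}(T)\,\eta_n\subset\mathcal{Z}_n\Lambda$ for every $T$. Moreover:
\begin{enumerate}
\item[{\rm (I)}] If $n$ is odd, then $h\,\eta_n\subset\mathcal{Z}_n\Lambda$.
\item[{\rm (II)}] If $n$ is even, then for every $\fd$ as in Lemma \ref{coef} we have
\[
h\,\eta_n\subset\mathcal{Z}_{n-1}\Lambda,\qquad
h\,L_p(\kappa\chi^{-n/2},\fd)\,\eta_n\subset\mathcal{Z}_n\Lambda,\qquad
\eta_n\subset\zeta_p(\kappa^2\chi^{-n})\Lambda .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $t\in\ker(\T_0\to\T_1)$, and choose a sequence $t_j\in\mathcal{H}$ converging to $t$. Since $\Lambda$ is compact, the expansions $t_jU_p^{\,j!}\mathcal{G}$ have a coefficientwise limit point $\mathcal{G}'$ with coefficients in $\Lambda$.

Fix $k\in\mathcal{K}$ and $r\geq 1$. By Lemma \ref{unit} and \eqref{TU},
\[
(t_jU_p^{\,j!}\mathcal{G})(k)\equiv t_jT(p)^{j!}G_r\pmod{p^r}.
\]
Write $G_r$ as a sum of eigenforms and let $j\to\infty$. The terms which are not semi-ordinary tend to zero. So do the semi-ordinary terms with $r(F)\ge1$, by the choice of $t$. The remaining term is the multiple of $E_{k_r}^{(n)}$ determined by the constant term $h_r$ of $G_r$. Therefore
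\[
\mathcal{G}'(T)(k)\equiv h_r\,\lambda(t)(k_r)\,A_{k_r}(T)/A_{k_r}(0)\pmod{p^r}.
\]
Now let $r\to\infty$ and use Lemma \ref{coef} (I). As $k$ ranges over an infinite set, we obtain
\[
h\,\lambda(t)\,\mathcal{A}(T)/\mathcal{A}(0)=\mathcal{G}'(T)\in\Lambda .
\]
This is the first assertion. Together with Lemma \ref{coef}, it gives (I) and the first two inclusions in (II).

For the last inclusion, let $g$ be an ordinary cuspidal eigenform of level one and weight $2k-n$, where $k\in\mathcal{K}$. Let $\beta,\beta'$ be the roots of $Y^2-a_l(g)Y+l^{2k-n-1}$. The Ikeda lift \cite{Ike01} of $g$ is a cuspidal eigenform $F\in\mathscr{M}_k$ with
\[
Q_l(F;Y)=(Y-1)\prod_{i=1}^n(Y-\beta\,l^{\,i-k})(Y-\beta'\,l^{\,i-k}).
\]
At $p$ we may thus take $\val(\alpha_i)=k-i$ for $1\le i\le n$. Then $\alpha_0$ is a unit, so $F$ is semi-ordinary. The same formula relates $E_{2k-n}^{(1)}$ to $E_k^{(n)}$. Restriction to these eigenforms therefore maps $\T_0$ into Hida's algebra with weight character $\kappa^2\chi^{-n}$. The image of $t$ annihilates all ordinary $\Lambda$-adic cusp forms, and has Eisenstein eigenvalue $\lambda(t)$. Fact \ref{fact} completes the proof.
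\end{proof}

\section{Bounding the congruences by the Iwasawa module}

In this section we prove the opposite divisibility. Let $\fq$ be a prime ideal of $\Lambda$ of one of the following two kinds:
\begin{enumerate}
\item[(i)] $\fq$ has height one and does not contain $p\mathcal{D}$;
\item[(ii)] $\fq$ is the maximal ideal, $\mathcal{D}$ is a unit, and $X_\infty$ is torsion-free.
\end{enumerate}
In both cases, the $2n+1$ elements $c(\tau)$ with $c\in\mathcal{C}$ are distinct modulo $\fq$.

\begin{thm}\label{upper}
Let $s\in\{1,2\}$ with $s\le n$, and put $\mathcal{C}_s:=\mathcal{C}\smallsetminus\{\theta_1,\dots,\theta_s\}$. Then
\[
\prod_{c\in\mathcal{C}_s}f\bigl(c\,\theta_s^{-1}(\tau)\bigr)\ \in\ \eta_{n,s}\,\Lambda_\fq .
\]
\end{thm}

\begin{proof}
We may assume that $\eta_{n,s}\subset\fq$. Write $\theta=\theta_s$. Let $R$, $I$, $\mathcal{O}$, $\mathcal{L}$ and $\mathcal{W}$ be as in \S3. Let $\fp$ be the prime of $R$ which corresponds to $\fq$ under $R/I\simeq\Lambda/\eta_{n,s}$, and let $S$ be the completion of $R_\fp$. We use the same letters for the extensions of $I$ and $\fp$ to $S$. Fix $m\ge1$ and put $J=I+\fp^m$. By Krull's intersection theorem and faithful flatness, it suffices to prove that the product lies in $J$.

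By excellence, $\mathcal{O}\otimes_RS$ is a product of normal domains. Its total ring of fractions $K=\prod_\nu K_\nu$ contains $S$. Put $V=\mathcal{L}\otimes_{\mathcal{O}}K$ and $W=\mathcal{W}\otimes_{\mathcal{O}}K$.

\medskip\noindent
\emph{Step 1: modules of finite length.}
A finitely generated $S$-submodule of $V$ is carried into $\mathcal{L}\otimes_RS$ by a nonzerodivisor. Suppose that it is $G$-stable. By the Artin--Rees lemma, each of its quotients of finite length is then a subquotient of some $\mathcal{L}\otimes_RS/\fp^j$. In particular, $G$ acts continuously on such a quotient.

The same argument applies to $W$ and $G_p$. It shows the following.
\begin{enumerate}
\item[$(*)$] Let $E$ be a quotient of finite length of a finitely generated $G_p$-stable $S$-submodule of $W$. In case (i), $E\otimes\kappa^{-1}$ is crystalline with weights in $[-n,-1]$. In case (ii), it is torsion crystalline.
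\end{enumerate}
In case (ii), this follows directly from Proposition \ref{family} (I). In case (i), the module $\mathcal{W}/\fp^j\mathcal{W}$ is finite over $\Z_p$, and inverting $p$ gives $\mathcal{W}\otimes_RS/\fp^j$. We then use Liu's theorem \cite{Liu07}: if all reductions of a lattice modulo powers of $p$ are torsion crystalline with weights in a fixed interval, then the lattice is crystalline with weights in that interval.

In case (ii) we have $n-1\le p-2$. Torsion crystalline modules are therefore described by the theory of Fontaine--Laffaille \cite{FL82}.

\medskip\noindent
\emph{Step 2: matrix entries.}
By Hensel's lemma, the characteristic polynomial of $\tau$ on $V$ is $\prod_{c\in\mathcal{C}}(Y-t_c)$, where $t_c\in S$ and $t_c\equiv c(\tau)\pmod I$. Choose a basis $(v_c)$ of $V$ with $\tau v_c=t_cv_c$. Write $gv_d=\sum_c\rho_{cd}(g)v_c$, and let $M_{cd}\subset K$ be the $S$-span of $\rho_{cd}(G)$.

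The projectors $e_c=\prod_{d\ne c}(\tau-t_d)/(t_c-t_d)$ belong to $S[G]$. So the image of $S[G]$ in ${\rm End}(V)$ is $\bigoplus_{c,d}M_{cd}$. It acts faithfully on $\mathcal{L}\otimes_RS$, and hence each $M_{cd}$ is finite over $S$. We have
\[
\rho_{cc}(g)=\tr(e_cg),\qquad \rho_{cd}(g)\rho_{dc}(g')=\tr(e_c\,g\,e_d\,g'),\qquad \tr\equiv\sum_{c\in\mathcal{C}}c\pmod I .
\]
It follows that
\begin{equation}\label{GMA}
M_{cc}=S,\qquad \rho_{cc}\equiv c\pmod I,\qquad M_{cd}M_{dd'}\subset M_{cd'},\qquad M_{cd}M_{dc}\subset I\quad(c\ne d).
\end{equation}
In particular, a product of the modules $M_{cd}$ along a closed path lies in $S$. It lies in $I$ if the path visits two different indices. Consequently, the composition factors of any $\bigoplus M_{cd}$-module of finite length are among the characters $c\bmod\fp$.

We claim that
\begin{equation}\label{W}
W=\bigoplus_{c\in\mathcal{C}^+}Kv_c .
\end{equation}
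Over each $K_\nu$, the $\tau$-stable space $W$ is spanned by $n$ of the vectors $v_c$. For such a $c$, we have $e_c(\mathcal{W}\otimes_RS)\ne0$. By Nakayama's lemma, $c\bmod\fp$ is then a composition factor of $\mathcal{W}\otimes_RS/\fp$. By $(*)$, the character $c\kappa^{-1}\bmod\fp$ agrees on inertia with $\chi^{-i}$ for some $1\le i\le n$. Evaluating at $\tau$ gives $c=\theta_i$. This proves \eqref{W}.

\medskip\noindent
\emph{Step 3: extensions of $\theta$.}
For $c\ne\theta$, put
\[
C_c:=M_{c\theta}\Big/\Bigl(JM_{c\theta}+\sum_{d\ne c,\theta}M_{cd}M_{d\theta}\Bigr),
\]
and let $b_c:G\to C_c$ be the reduction of $\rho_{c\theta}$. The values of $b_c$ generate $C_c$, and $b_c(\tau)=0$. By \eqref{GMA}, the $G$-module $S[G]v_\theta=\bigoplus_dM_{d\theta}v_d$ has a quotient $E_c=C_c\oplus S/J$ on which $g$ acts by
\[
\begin{bmatrix}c(g)&b_c(g)\\0&\theta(g)\end{bmatrix}.
\]
Thus $b_c\theta^{-1}$ is a continuous cocycle with values in $C_c\otimes c\theta^{-1}$. If it is a coboundary on a subgroup containing $\tau$, then it is zero on that subgroup. This holds because $b_c(\tau)=0$ and $c(\tau)-\theta(\tau)$ is a unit. We claim that
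\begin{equation}\label{loc}
b_c(G_p)=0\quad\text{for }c\in\mathcal{C}_s,\qquad\qquad C_{\theta_1}=0\quad\text{if }s=2 .
\end{equation}

If $c\notin\mathcal{C}^+$, then $b_c(G_p)=0$ by \eqref{W}. Suppose that $c=\theta_i$. As a $G_p$-module, $E_c$ is then a quotient of $\bigoplus_{d\in\mathcal{C}^+}M_{d\theta}v_d\subset W$. So $(*)$ applies to the extension
\[
0\to C_c\otimes\chi^{-i}\to E_c\otimes\kappa^{-1}\to(S/J)\otimes\chi^{-s}\to0 .
\]

Let $i>s$. In case (i), the extension splits because $H^1_f(\Q_p,\Q_p(s-i))=0$ (cf.\ \cite[\S3]{BK90}). In case (ii), let $D$ be its Fontaine--Laffaille module. Then ${\rm Fil}^sD=D$, and the submodule is ${\rm Fil}^iD$. The divided Frobenius $\varphi_s$ is bijective on the quotient. On the submodule it equals $p^{i-s}\varphi_i$, so it is nilpotent there. The Fitting decomposition of $\varphi_s$ therefore splits $D$. In both cases we get $b_c(G_p)=0$.

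It remains to treat $i=1$ and $s=2$. Here the cocycle defines a class in $H^1(G,C_c\otimes\chi)$. By Kummer theory, this group is $\Z[1/p]^\times\otimes C_c=p^{\Z}\otimes C_c$. By $(*)$, the class is crystalline in case (i) and finite flat in case (ii). So its restriction to $G_p$ comes from $\Z_p^\times$. The class is therefore zero, which gives $b_c=0$ and $C_c=0$. This proves \eqref{loc}.

Now let $c\in\mathcal{C}_s$. The restriction of $b_c$ to $G_\infty$ is a homomorphism, and
\[
b_c(gxg^{-1})=c\theta^{-1}(g)\,b_c(x)\qquad(g\in G,\ x\in G_\infty).
\]
By \eqref{loc}, this homomorphism is unramified at the unique prime above $p$. So it factors through $X_\infty$. Its image generates $C_c$, since $G=G_\infty G_p$. It kills the torsion of $X_\infty$: in case (i) the module $C_c$ is a $\Q_p$-vector space, and in case (ii) there is no torsion.

Choose $x_1,\dots,x_e\in G_\infty$ which give a $\Z_p$-basis of $X_\infty$ modulo torsion. Let $\Theta$ be the matrix of $\tau$ in this basis, so that $\det(Y-\Theta)=f(Y)$. Put $u_{c,i}:=\rho_{c\theta}(x_i)\in M_{c\theta}$. We have shown that the $u_{c,i}$ generate $C_c$, and that
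\begin{equation}\label{rel}
c\theta^{-1}(\tau)\,u_{c,i}-\sum_j\Theta_{ij}u_{c,j}\ \in\ JM_{c\theta}+\sum_{d\ne c,\theta}M_{cd}M_{d\theta}.
\end{equation}

\medskip\noindent
\emph{Step 4: the determinant.}
We first prove that
\begin{equation}\label{gen}
M_{c\theta}=\sum_{d\in\mathcal{C}_s}\sum_{j=1}^eM_{cd}\,u_{d,j}\qquad\text{for every }c\ne\theta .
\end{equation}
Call the right-hand side $M'_c$. By Step 3, we have
\[
M_{c\theta}=M'_c+JM_{c\theta}+\sum_{d\ne c,\theta}M_{cd}M_{d\theta}.
\]
Substitute this identity into its last sum $2n$ times, using $M_{cd}M'_d\subset M'_c$. Each remaining product runs along a path which repeats an index. It therefore lies in $IM_{c\theta}$, by \eqref{GMA}. Thus $M_{c\theta}=M'_c+JM_{c\theta}$, and \eqref{gen} follows from Nakayama's lemma.

The vector $u=(u_{c,i})$ is nonzero over every factor $K_\nu$. Otherwise, \eqref{gen} shows that $K_\nu v_\theta$ is $G$-stable. Proposition \ref{family} (II) then gives $t_\theta=c(\tau)$ in $K_\nu$ for some $c\ne\theta$. This is impossible, because $t_\theta-c(\tau)$ is a unit of $S$.

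By \eqref{gen} and \eqref{GMA}, the element in \eqref{rel} can be written as $\sum_{d,j}\gamma_{(c,i),(d,j)}u_{d,j}$. Here $\gamma_{(c,i),(d,j)}$ lies in $M_{cd}$, and lies in $J$ when $d=c$. Consider the square matrix over $K$, indexed by $\mathcal{C}_s\times\{1,\dots,e\}$, given by
\[
\Gamma:=\bigoplus_{c\in\mathcal{C}_s}\bigl(c\theta^{-1}(\tau)-\Theta\bigr)\ -\ \bigl(\gamma_{(c,i),(d,j)}\bigr).
\]
It satisfies $\Gamma u=0$. Hence $\det\Gamma$ vanishes in each $K_\nu$, that is, $\det\Gamma=0$.

On the other hand, each term in the expansion of $\det\Gamma$ is a product of entries along closed paths. So it lies in $S$. It lies in $J$ if it contains an entry outside the diagonal blocks. Therefore
\[
0=\det\Gamma\equiv\prod_{c\in\mathcal{C}_s}\det\bigl(c\theta^{-1}(\tau)-\Theta\bigr)=\prod_{c\in\mathcal{C}_s}f\bigl(c\theta^{-1}(\tau)\bigr)\pmod J .
\]
This proves the theorem.
\end{proof}

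\section{The congruence ideal}

We now combine Theorems \ref{lower} and \ref{upper}. Put $\Lambda':=\Lambda[1/p\mathcal{D}]$, which is a principal ideal domain. For even $n$ we use the following condition:
\begin{enumerate}
\item[(C)] No irreducible element of $\Lambda$ divides simultaneously the numerators of $\mathcal{Z}_{n-1}$, of $\zeta_p(\kappa^2\chi^{-n})$, and of $L_p(\kappa\chi^{-n/2},\fd)$ for all fundamental discriminants $\fd$ with $(-1)^{n/2}\fd>0$.
\end{enumerate}
It holds as soon as one of these infinitely many functions is a unit.

\begin{thm}\label{main}
Let $p$ be an odd prime, $a$ an even integer with $0\le a<p-1$, and $n\ge1$.
\begin{enumerate}
\item[{\rm (I)}] The ideal $\eta_n\Lambda'$ divides $\mathcal{Z}_n\mathcal{P}_n$, and every prime factor of $\mathcal{Z}_n$ in $\Lambda'$ divides $\eta_n\Lambda'$. If $n$ is odd or {\rm (C)} holds, then $\mathcal{Z}_n$ divides $\eta_n\Lambda'$.

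\item[{\rm (II)}] Suppose that Greenberg's conjecture holds for $p$, for instance that $p<2^{31}$. Then $\eta_n\Lambda'$ and $\mathcal{Z}_n$ have the same prime factors. If $n$ is odd or {\rm (C)} holds, then $\eta_n\Lambda'=\mathcal{Z}_n\Lambda'$.

\item[{\rm (III)}] Suppose that Vandiver's conjecture holds for $p$, that $a\not\equiv0,1,\dots,n\pmod{(p-1)/2}$, and that $p\nmid B_{2j}$ for $1\le j\le n/2$. If $n$ is odd or {\rm (C)} holds, then
\[
\T_1/I\ \simeq\ \Lambda\Big/\Bigl(\zeta_p(\kappa)\prod_{i=1}^{[n/2]}\zeta_p(\kappa^2\chi^{-2i})\Bigr).
\]

\item[{\rm (IV)}] Make the three suppositions of {\rm (III)}, and suppose also that $p\nmid B_{2a-2i}$ for $1\le i\le(n+1)/2$. Let $k\in\mathcal{K}$. A semi-ordinary eigenform in $\mathscr{M}_k$ whose $\mathcal{H}$-eigenvalues are congruent to those of $E_k^{(n)}$ is either a multiple of $E_k^{(n)}$ or the Klingen lift of an elliptic cusp form.
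\end{enumerate}
\end{thm}

\begin{proof}
Take $s=1$ in Theorem \ref{upper}. The characters $c\theta_1^{-1}$ with $c\in\mathcal{C}_1$ are
\[
\chi^{-m}\ \ (1\le m\le n-1),\qquad\chi\kappa^{-1},\qquad\chi^{1+j}\kappa^{-2}\ \ (1\le j\le n).
\]
By \eqref{MW}, the characters $\chi^{-m}$ contribute nonzero constants. The character $\chi\kappa^{-1}$ and those with $j$ even contribute $\mathcal{Z}_n$, up to a unit of $\Lambda[1/\mathcal{D}]$. Those with $j$ odd contribute $\mathcal{P}_n$, up to a unit. Applying the theorem to all primes of kind (i), we obtain $\mathcal{Z}_n\mathcal{P}_n\in\eta_n\Lambda'$.

The rest of (I) follows from Theorem \ref{lower}. For even $n$ we use $\mathcal{Z}_n=\mathcal{Z}_{n-1}\zeta_p(\kappa^2\chi^{-n})$. Under (C), at each prime of height one, one of the three inclusions in Theorem \ref{lower} (II) gives the full order of $\mathcal{Z}_n$. Assertion (II) is the case $\mathcal{P}_n=1$.

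Under the suppositions of (III), the maximal ideal is of kind (ii), and $\mathcal{P}_n=1$. The constants $f(\chi^{-m}(\tau))$ with $1\le m\le n-1$ are units. This follows from Vandiver's conjecture for even $m$, and from $p\nmid B_{m+1}$ for odd $m$. Thus $\mathcal{Z}_n\in\eta_n$. Since $p>2n+1$, we may take $h$ prime to $p$ in Theorem \ref{lower}. That theorem then gives $\eta_n\subset\mathcal{Z}_n\Lambda$, as above.

For (IV), we may assume that $n\ge2$, and we take $s=2$. The characters $c\theta_2^{-1}$ with $c\in\mathcal{C}_2$ are
\[
\chi^{-m}\ \ (1\le m\le n-2),\qquad\chi^2\kappa^{-1},\qquad\chi^{2+j}\kappa^{-2}\ \ (1\le j\le n).
\]
The characters $\chi^{-m}$ and the even characters contribute units. For $j=2i-1$ we obtain a unit multiple of $\zeta_p(\kappa^2\chi^{-2i})$, which is a unit because $p\nmid B_{2a-2i}$. Hence $\eta_{n,2}=\Lambda$. So no semi-ordinary eigenform with $r(F)\ge2$ is congruent to the Eisenstein series.
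\end{proof}

\begin{rem}
The irregular indices of $p=691$ are $12$ and $200$. For $a=12$ and $n\le11$, assertion (III) gives $\eta_n=\zeta_p(\kappa)\Lambda$. For $n\le10$, assertion (IV) shows that every semi-ordinary Eisenstein congruence in these weights is the Klingen lift of a congruence in genus one.

The irregular indices of $p=157$ are $62$ and $110$. For $a=62$ and $n=15$, assertion (III) gives $\eta_{15}=\zeta_p(\kappa)\,\zeta_p(\kappa^2\chi^{-14})\Lambda$, and neither factor is a unit.
\end{rem}

\begin{rem}
Theorem \ref{main} falls short of a complete analogue of Fact \ref{fact} in three respects.
\begin{enumerate}
\item[(a)] We cannot remove the factor $\mathcal{P}_n$ without Greenberg's conjecture.
\item[(b)] In even genus, we have not proved that (C) always holds.
\item[(c)] For an irregular prime outside the situation of (III), we say nothing at the divisors of $p\mathcal{D}$.
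\end{enumerate}
The zeros of $\mathcal{D}$ are integral or half-integral weights between $0$ and $n$. At some of them, the order of $\mathcal{Z}_n$ itself depends on whether the $p$-adic zeta function vanishes at odd integers greater than one, which is not known.
\end{rem}

\end{document}
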